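\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teoD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\UU}{\mathbb U}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}

\title{Supersimplicity and systems of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

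\begin{abstract}
We determine how many unknowns a nondegenerate system of $k$ linear equations must have for supersimplicity alone to ensure that it can be solved in prescribed generic types. In a torsion-free abelian group definable in a supersimple theory, congruences are the only obstruction once there are $3(k+1)/2$ unknowns. This lies below the classical bound $2k+1$ of the circle method, and it is optimal for each individual system. In particular, in rank $1$ every infinite definable set contains $3d$ consecutive values of a non-constant polynomial of degree at most $d$, but not necessarily $3d+1$. Under $n$-amalgamation, the exact threshold is $n(k+1)/(n-1)$.
\end{abstract}

\maketitle

\section*{Introduction}

The theorems of van der Corput and Roth on arithmetic progressions of length $3$ concern one linear equation in three unknowns. Call an integer $k\times m$ matrix $A$, with $m\ge k+2$, \emph{nondegenerate} if all its $k\times k$ minors are non-zero. The circle method handles the system $Az=b$ when $m\ge 2k+1$ \cite{R54}. This is the range in which the system has complexity at most $1$ in the sense of Green and Tao \cite{GT10}. With fewer unknowns, Fourier coefficients do not in general control the number of solutions \cite{GW10}, and the corresponding theorem for the primes required higher-order Fourier analysis \cite{GT10,GTZ12}.

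Martin-Pizarro and Palac\'in \cite{MPP25} showed that progressions of length $3$ are forced by a purely model-theoretic hypothesis. In an abelian group without involutions whose theory is supersimple of rank $1$, all but finitely many points of a definable set start infinitely many such progressions inside the set. Their theorem applies to the integers with a predicate for the square-free numbers \cite{BT21} and, under Dickson's conjecture, with a predicate for the primes \cite{KS17}. It rests on the result of Pillay, Scanlon and Wagner \cite{PSW98}, see also \cite{MPP04}, that $x+y=z$ can be solved in any three generic types lying in compatible cosets.

Their work raises the question of which linear patterns supersimplicity forces. Since the theorem of \cite{PSW98} plays the role of Fourier uniformity, one might expect the answer to be $m\ge 2k+1$ again. Our main result shows that considerably fewer unknowns suffice.

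\begin{teoA}\textup{(cf.\ Corollary \ref{C:main})}
Let $G$ be an infinite abelian group definable in a supersimple theory, with finite $\ell$-torsion for every $\ell\ge1$. Let $A$ be a nondegenerate $k\times m$ matrix with
\[ m\ \ge\ \tfrac32\,(k+1).\]
Given generic types $p_1,\dots,p_m$ of $G$ over a model $M$ and $b$ in $G(M)^k$, the following are equivalent.
\begin{enumerate}[(a)]
\item Some, equivalently all, realizations $a_i$ of the $p_i$ satisfy $Aa\equiv b$ modulo $\ell G$ for every $\ell\ge1$.
\item There are realizations $z_i$ of the $p_i$ with $Az=b$, any $m-k$ of which are independent over $M$.
\end{enumerate}
\end{teoA}

For $k\ge3$ the theorem includes systems which admit quadratic obstructions in other groups (Example \ref{E:quadratic}). A basic example is the system saying that the $(d+1)$-st differences of a sequence vanish. Its solutions are the consecutive values of the polynomials
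\[ P(i)=\sum_{e=0}^d\binom ie x_e \qquad\text{with $x_0,\dots,x_d$ in $G$}.\]
For this system we obtain the following statement, whose case $d=1$ is contained in \cite[Theorem A]{MPP25}.

\begin{teoB}\textup{(cf.\ Corollary \ref{C:rank1})}
Let $G$ be as above and supersimple of rank $1$, and let $X$ be a definable subset of $G$. For every $d\ge1$ and all but finitely many $a$ in $X$, there are infinitely many polynomials $P$ of degree at most $d$ with $P(0)=a$ such that $P(0),\dots,P(3d-1)$ are distinct elements of $X$.
\end{teoB}

The number $3$ appears because the independence theorem amalgamates triangles. Amalgamation of higher simplices (Definition \ref{D:amalg}) gives a hierarchy of thresholds. At its top lies a qualitative analogue of the theorem of Green, Tao and Ziegler.

\begin{teoC}\textup{(cf.\ Corollary \ref{C:higher})}
If the theory has $n$-amalgamation, with $n\ge3$, then Theorem A holds whenever
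\[ m\ \ge\ \frac{n}{n-1}\,(k+1).\]
If it has $n$-amalgamation for all $n$, then condition \textup{(a)} implies solvability for every matrix of rank $k$ whose row space contains no non-zero vector supported on at most two coordinates.
\end{teoC}

All these thresholds are exact, and no nondegenerate system is an exception.

\begin{teoD}\textup{(cf.\ Theorem \ref{T:sharp})}
Let $n\ge3$ and let $A$ be a nondegenerate $k\times m$ matrix with $m<n(k+1)/(n-1)$. There is an infinite set $X\subset\Q$ containing no non-constant solution of $Az=0$ such that the theory of $(\Q,+,X)$ is supersimple of rank $1$ and has $n$-amalgamation.
\end{teoD}

In particular, the length $3d$ in Theorem B cannot be replaced by $3d+1$.

Let us describe the proof of Theorem A. We parametrize the solutions so that each unknown depends on only two of three auxiliary variables. This is the familiar reduction of a linear pattern to a simplex, as in \cite{FR02} and \cite[Section 4]{GT10}. The difficulty is that the three sides of the resulting triangle must induce the same types on its vertices. We show that each side admits a \emph{universal} type on one endpoint, compatible with every type on the other. Orienting the triangle cyclically then makes the sides match. The universal type is obtained by duplicating a variable, an operation reminiscent of the iterated Cauchy--Schwarz arguments of Manners \cite{M18}, although no measure is available here.

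Our positive results cover some degenerate systems as well (Definition \ref{D:split}), but we do not classify those.

\section{Supersimplicity and linear systems}\label{S:simple}

We assume familiarity with forking in simple theories, for which we refer to \cite{W00}. We work in a sufficiently saturated model $\UU$ of a supersimple theory $T$. Parameter sets are small, and a model is a small elementary substructure of $\UU$. Throughout, $G$ is an infinite abelian group, definable without parameters, with finite $\ell$-torsion for every $\ell\ge1$.

An element of $G$ is \emph{generic} over $B$ if its type over $B$ has rank $\SU(G)$. A family of elements is \emph{generic} over $B$ if each member is generic over $B$ together with the other members. For an $r$-tuple, this is the same as having maximal rank in $G^r$.

\begin{fact}\label{F:basic}~
\begin{enumerate}[(a)]
\item (Independence theorem, \cite{KP97}.) Non-forking extensions of one type over a model $M$ to the members of an $M$-independent family of sets have a common non-forking extension.
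\item (\cite[Theorem 5.5.4]{W00}.) The smallest subgroup $G^{00}_B$ of bounded index which is type-definable over $B$ is an intersection of definable subgroups of finite index.
\item (\cite[Proposition 2.2]{PSW98}, \cite[Lemma 2.3]{MPP04}.) If $p$, $q$ and $q'$ are generic types over a model $M$ concentrating on $G^{00}_M$, then there are $M$-independent realizations of $p$ and $q$ whose sum realizes $q'$.
\end{enumerate}
\end{fact}

\begin{remark}\label{R:G0}~
\begin{enumerate}[(a)]
\item An element $x$ is interalgebraic with $\ell x$. Hence $\ell G$ has the same rank as $G$, and so has finite index. A subgroup of index $\ell$ contains $\ell G$, so Fact \ref{F:basic} (b) gives
\[ G^{00}_B=G^0:=\bigcap_{\ell\ge1}\ell G \]
for \emph{every} parameter set $B$. By compactness, $G^0$ is divisible. A generic type concentrating on $G^0$ is called \emph{principal}.
\item A non-singular integer $r\times r$ matrix sends each tuple of $G^r$ to an interalgebraic tuple. Therefore the values of linearly independent integer forms at a generic tuple form a generic family.
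\end{enumerate}
\end{remark}

\begin{lemma}\label{L:translate}
Let $(c_i)_{i\in I}$ be a family in $G^0$, possibly infinite, which is generic over $B$. Let $\beta_i$ be non-zero integers, and let $p$ and $p_i$ be principal types over $B$. There is a realization $v$ of $p$, generic over $B\cup\{c_i\}_{i\in I}$, such that $c_i+\beta_iv$ realizes $p_i$ for every $i$.
\end{lemma}

\begin{proof}
Replace $c_i$ by a $\beta_i$-th root in $G^0$, and $p_i$ by the type of a $\beta_i$-th root in $G^0$ of one of its realizations. We may thus assume that every $\beta_i$ equals $1$. We may also replace $B$ by a model $M\supset B$ independent from $(c_i)_{i\in I}$ over $B$, and the types by non-forking extensions.

By Fact \ref{F:basic} (c) and Remark \ref{R:G0} (a), for each $i$ there is a realization $v_i$ of $p$, independent from $c_i$ over $M$, such that $c_i+v_i$ realizes $p_i$. The independence theorem applied to the types $\tp(v_i/Mc_i)$ gives $v$.
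\end{proof}

It will be convenient to parametrize the solutions of a system. Let $\Psi=(\psi_1,\dots,\psi_m)$ be a family of linear forms in $r$ variables with integer coefficients.

\begin{definition}\label{D:split}
The family $\Psi$ is \emph{generically solvable} in $G$ if, for every model $M$ and all principal types $p_1,\dots,p_m$ over $M$, there is a tuple $x$ in $(G^0)^r$, generic over $M$, such that $\psi_i(x)$ realizes $p_i$ for every $i$.

It is \emph{$n$-split} if there are a partition of $\{1,\dots,m\}$ into possibly empty classes $I_1,\dots,I_n$ and vectors $f_1,\dots,f_n$ in $\Z^r$ such that the forms in each class are linearly independent and
\[ \psi_i(f_j)=0\quad\text{if and only if}\quad i\in I_j. \]
\end{definition}

Given an integer $k\times m$ matrix $A$ of rank $k$, put $r=m-k$. Choose a family $\Psi_A$ of $m$ forms giving an isomorphism from $\Z^r$ onto the kernel of $A$ in $\Z^m$.

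\begin{lemma}\label{L:reduction}~
\begin{enumerate}[(a)]
\item If $A$ is nondegenerate, then any $r$ forms of $\Psi_A$ are linearly independent. If moreover $m\ge n(k+1)/(n-1)$, then $\Psi_A$ is $n$-split.
\item If no non-zero vector of the row space of $A$ is supported on at most two coordinates, then $\Psi_A$ is $n$-split for every $n\ge m$.
\item Suppose that $\Psi_A$ is generically solvable, and that $p_1,\dots,p_m$ and $b$ satisfy condition \textup{(a)} of Theorem A. Then there are realizations $z_i$ of the $p_i$ with $Az=b$ such that $(z_i)_{i\in S}$ is generic over $M$ whenever $(\psi_i)_{i\in S}$ is linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the forms indexed by an $r$-element set $S$ are independent exactly when no non-zero vector of the kernel vanishes on $S$. This says that the minor of $A$ on the remaining columns is non-zero. The stated inequality is equivalent to $m\le n(r-1)$, so we can partition the indices into $n$ classes of size at most $r-1$. No form lies in the span of a class other than its own. Hence the common kernel in $\Q^r$ of the forms in $I_j$ is not covered by the kernels of the other forms, and this provides $f_j$.

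In (b), the forms are non-zero and pairwise independent. The same argument applies to classes of size at most $1$.

For (c), let $a_i$ realize $p_i$, so that $b-Aa$ lies in $(G^0)^k$. Since $G^0$ is divisible and $A$ has rank $k$, the matrix $A$ maps $(G^0)^m$ onto $(G^0)^k$. There is therefore a tuple $a'$ with $Aa'=b$ and $a'_i\equiv a_i$ modulo $G^0$. Choose a model $M'$ containing $M$ and $a'$. The translate by $-a'_i$ of a non-forking extension of $p_i$ to $M'$ is principal. Solve $\Psi_A$ in these types with $x$ generic over $M'$, and put $z=a'+\Psi_A(x)$. The last assertion follows from Remark \ref{R:G0} (b).
\end{proof}

\begin{theorem}\label{T:three}
Every $3$-split family is generically solvable in $G$.
\end{theorem}

\begin{proof}
Index the classes $I_j$ and the vectors $f_j$ by $\Z/3\Z$, and fix principal types $p_i$ over a model $M$. Choose $y$ in $(G^0)^r$ generic over $M$ and a model $N$ containing $M$ and $y$. We look for a solution of the form
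\[ x=y+f_1t_1+f_2t_2+f_3t_3. \]

Let $U=(u_\tau)_\tau$ be an $N$-independent family containing one realization $u_\tau$ of \emph{each} principal type $\tau$ over $N$. Then $(y,U)$ is a generic family over $M$.

Fix $j$. For $i$ in $I_j$, apply Lemma \ref{L:translate} over $M$ to the family $(\psi_i(f_{j-1})u_\tau)_\tau$. We obtain a principal type $q_i$ over $MU$ such that
\begin{equation}\label{E:q}
z\models q_i\quad\Longrightarrow\quad z+\psi_i(f_{j-1})u_\tau\models p_i\ \text{ for every }\tau.
\end{equation}
The forms in $I_j$ are independent, so the family $(\psi_i(y))_{i\in I_j}$ is generic over $MU$. A second application of Lemma \ref{L:translate}, now over $MU$, gives an element $v$ of $G^0$, generic over $MU$ and this family, with
\begin{equation}\label{E:v}
\psi_i(y)+\psi_i(f_{j+1})v\models q_i\quad\text{for every $i$ in $I_j$}.
\end{equation}
By extension, we may take $v$ generic over $NU$. Put $\tau_{j+1}=\tp(v/N)$.

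By \eqref{E:q} and \eqref{E:v}, this type is universal in the following sense. For every principal type $\tau$ over $N$, the pair $(u_\tau,v)$ is independent over $N$, its coordinates realize $\tau$ and $\tau_{j+1}$, and
\begin{equation}\label{E:side}
\psi_i(y+f_{j-1}u_\tau+f_{j+1}v)\models p_i\quad\text{for every $i$ in $I_j$}.
\end{equation}

Carry out this construction for each of the three values of $j$, obtaining $\tau_1$, $\tau_2$ and $\tau_3$. Only now choose $\tau=\tau_{j-1}$ in \eqref{E:side}, and let $\pi_j(t_{j-1},t_{j+1})$ be the type over $N$ of the resulting pair. The types $\pi_1$, $\pi_2$ and $\pi_3$ describe independent pairs and agree on their common variables. Realize $\pi_3$ by $(t_1,t_2)$, and apply the independence theorem to the two extensions of $\tau_3$ given by $\pi_1$ and $\pi_2$. This yields a triple $(t_1,t_2,t_3)$, generic over $N$, realizing all three types.

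Define $x$ as above. For $i$ in $I_j$ we have $\psi_i(f_j)=0$, so $\psi_i(x)$ realizes $p_i$ by \eqref{E:side}. Finally, $y$ is generic over $Mt_1t_2t_3$, and hence so is $x$.
\end{proof}

\begin{cor}\label{C:main}
Theorem A holds.
\end{cor}

\begin{proof}
Every coset of $\ell G$ is definable over $M$, so condition (a) does not depend on the chosen realizations and follows from (b). The converse follows from Theorem \ref{T:three} and Lemma \ref{L:reduction} (a) and (c).
\end{proof}

The second application of Lemma \ref{L:translate} uses that naming $U$ does not shrink the connected component. Without the assumption on torsion, the theorem fails as soon as we leave the range of the circle method.

\begin{example}\label{E:quadratic}
Let $d\ge2$ and let $p>2d+2$ be prime. An infinite-dimensional vector space $V$ over $\F_p$ with a nondegenerate quadratic form $Q$ is supersimple of rank $1$ \cite{CH03}. Over a model $M$, its connected component is the orthogonal complement of $M$, which contains generic vectors with every value of $Q$.

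Consider $m=2d+2\le 3d$ consecutive values of a polynomial $P$ of degree at most $d$ with coefficients in $V$. They are described by $k=d+1$ equations, so $m=2k$, and the system is nondegenerate even modulo $p$. The function $Q(P(i))$ is a polynomial in $i$ of degree at most $2d$. If it vanishes at the first $2d+1$ arguments, then it vanishes at the last one. Hence the values of $P$ cannot be given arbitrary generic types inside the connected component.
\end{example}

\section{Some linear configurations in groups of rank \texorpdfstring{$1$}{1} and in fields}

In this section, $A=(a_{ij})$ is a nondegenerate $k\times m$ matrix with $m\ge3(k+1)/2$. As in \cite{MPP25}, saying that $G$ is supersimple of rank $1$ means that $G$ is the universe of a structure of $\SU$-rank $1$. The generic types are then the non-algebraic ones, and the theory eliminates $\exists^\infty$ \cite[Section 1]{MPP25}.

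\begin{cor}\label{C:rank1}
Suppose that $G$ is supersimple of rank $1$ and that each row of $A$ sums to $0$. Let $X$ be a definable subset of $G$ and $H$ a definable subgroup of finite index. All but finitely many elements of $X$ are the first entry of infinitely many solutions of $Az=0$ in $X^m$ whose entries are pairwise distinct and congruent modulo $H$.
\end{cor}

\begin{proof}
Let $X_0$ be the set of $z_1$ in $X$ for which only finitely many $z_2$ occur in such a solution. This set is definable. If it is infinite, choose a generic type $p$ containing it, over a model $M$ defining $X$ and $H$. As the rows of $A$ sum to $0$, condition (a) of Theorem A holds for $p_1=\dots=p_m=p$ and $b=0$.

Let $z$ be the resulting solution. Since $m-k\ge2$, its entries are pairwise independent over $M$. They are therefore distinct, and $z_2$ is not algebraic over $Mz_1$. They all lie in the coset of $H$ determined by $p$. This contradicts that $z_1$ belongs to $X_0$.
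\end{proof}

Theorem B is the case where $m=3d$ and $A$ is the matrix of $(d+1)$-st differences. Here $k=2d-1$, so $m=3(k+1)/2$. The matrix is nondegenerate because a non-zero rational polynomial of degree at most $d$ cannot have $d+1$ roots.

Over the integers, we obtain a local-global principle with no invariance assumption.

\begin{cor}\label{C:Z}
Let $X_1,\dots,X_m$ be subsets of $\Z$ definable in a supersimple expansion of $(\Z,+)$ of rank $1$, and let $b$ be in $\Z^k$. The following are equivalent.
\begin{enumerate}[(a)]
\item For every $\ell\ge1$, the system $Az=b$ has a solution modulo $\ell$ whose $i$-th residue class meets $X_i$ in an infinite set, for every $i$.
\item The system has solutions in $X_1\times\dots\times X_m$ with $\min_i|z_i|$ arbitrarily large.
\end{enumerate}
\end{cor}

\begin{proof}
The pigeonhole principle shows that (b) implies (a). If (a) holds, compactness gives elements $a_i$ of $X_i$ in an elementary extension, lying outside $\Z$, with $Aa\equiv b$ modulo every $\ell$. Theorem A, applied to their types over $\Z$, gives a solution with no entry in $\Z$. Now (b) follows by elementarity.
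\end{proof}

The corollary applies to all sets definable from addition and the square-free integers, and under Dickson's conjecture to all sets definable from addition and the primes. For the primes themselves, much more is known unconditionally \cite{GT10,GTZ12}. The point is that no arithmetic input beyond supersimplicity is used.

Pillay has conjectured that infinite supersimple fields are pseudo-algebraically closed. Theorem A does not settle this conjecture, but it supplies some of the rational points which the conjecture predicts.

\begin{cor}
Let $K$ be a supersimple field of characteristic $0$. For all non-constant polynomials $F_1,\dots,F_m$ over $K$ and all $b_1,\dots,b_k$ in $K$, the system
\[ \sum_{j=1}^m a_{ij}F_j(x_j)=b_i\qquad(1\le i\le k)\]
has a solution in $K$.
\end{cor}

\begin{proof}
The map $F_j$ has finite fibres, so its image contains a generic type of the additive group. This group is torsion-free and divisible, so condition (a) of Theorem A is vacuous. The solution obtained in an elementary extension yields one in $K$.
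\end{proof}

\section{Higher amalgamation}\label{S:higher}

We return to the setting of Section \ref{S:simple}. The following notion is standard; see for instance \cite{H12}. Algebraic closures are taken in the sorts of $T$, so to include imaginaries one applies the definition to $T^{\mathrm{eq}}$.

\begin{definition}\label{D:amalg}
Let $V$ be a finite set and $\mathcal S$ a family of subsets of $V$ which contains the singletons and is closed under subsets. An \emph{independent system} on $\mathcal S$ consists of algebraically closed sets $E_s$, for $s$ in $\mathcal S$, and commuting elementary maps $E_s\to E_{s'}$ for $s\subset s'$. We require that, inside each $E_s$, the images of the $E_{\{i\}}$ with $i$ in $s$ are independent over the image of $E_\emptyset$, and that $E_s$ is their algebraic closure over it.

The set $E_\emptyset$ is the \emph{base}, and the $E_s$ are the \emph{faces}. A system on all subsets of $V$ is a \emph{simplex}. The theory has \emph{$n$-amalgamation} if, whenever $2\le|V|\le n$, every independent system on the proper subsets of $V$ extends to a simplex.
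\end{definition}

A \emph{refilling} of a simplex is another simplex extending the same system on the proper subsets. Elements of the proper faces keep their names in a refilling. A face together with its subfaces is itself a simplex, so we may also speak of refilling a face. Whenever we say that faces are kept, this includes the maps between them.

A family $(t_i)_{i\in V}$ in $G^0$, generic over an algebraically closed set $B$, determines a simplex with faces $\acl(Bt_s)$, where $t_s=(t_i)_{i\in s}$. We call it the \emph{generic simplex} over $B$ with vertices $t_i$. If $|V|\ge2$, each of its refillings is again generic.

\begin{definition}
A \emph{target} for this simplex consists of an algebraically closed set $B_0\subset B$, finitely many expressions
\[ z_h=c_h+\sum_{i\in V}\alpha_{h,i}t_i \]
with $c_h$ in $B\cap G^0$ and non-zero integers $\alpha_{h,i}$, and principal types $p_h$ over $B_0$. The target is \emph{met} if each $z_h$ realizes $p_h$. We consider two kinds of targets.
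\begin{enumerate}[(I)]
\item There is just one expression, its constant term is $0$, and $B_0=B$.
\item The family $c=(c_h)_h$ is generic over $B_0$, and $B=\acl(B_0c)$.
\end{enumerate}
A kind is \emph{attainable on $d$ vertices} if every generic simplex with $d$ vertices, equipped with a target of that kind, has a refilling which meets the target.
\end{definition}

The next lemma generalizes the construction of the universal types in Theorem \ref{T:three}.

\begin{lemma}\label{L:universal}
Let $d\ge2$. Suppose that $T$ has $(d+1)$-amalgamation and that one of the two kinds is attainable on $d$ vertices. Consider a generic simplex indexed by $W\sqcup\{a,b\}$, with $|W|=d-1$, and a target of that kind.

There is a refilling of the face $W\cup\{b\}$ with the following property. For every refilling of the face $W\cup\{a\}$, some simplex has these two refilled faces, keeps all faces $(W\setminus\{w\})\cup\{a,b\}$ with $w$ in $W$, and meets the target.
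\end{lemma}

\begin{proof}
Up to isomorphism over the system of proper faces, there is only a small set of refillings $\tau$ of the face $W\cup\{a\}$. For each $\tau$, replace that face by $\tau$, keep all other proper faces, and complete the system by $(d+1)$-amalgamation. We may embed the resulting simplex in $\UU$ over its face $C=\acl(Bt_Wt_b)$. Let $u_\tau$ be its vertex indexed by $a$. By extension, we may choose these embeddings independently over $C$. The family $U=(u_\tau)_\tau$ is then generic over $C$.

By Lemma \ref{L:translate}, for each $h$ there is a principal type $q_h$ over $\acl(B_0U)$ such that
\[ z\models q_h\quad\Longrightarrow\quad z+\alpha_{h,a}u_\tau\models p_h\ \text{ for every }\tau. \]
Consider the generic simplex over $B^*=\acl(BU)$ with the $d$ vertices $t_W$ and $t_b$. The expressions
\[ c_h+\sum_{i\in W\cup\{b\}}\alpha_{h,i}t_i \]
and the types $q_h$ form a target of the same kind as before. Choose a refilling which meets it.

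This refilling keeps the faces $\acl(B^*t_W)$ and $\acl(B^*t_{W\setminus\{w\}}t_b)$. Inside it, the set $\acl(Bt_Wt_b)$ is therefore a refilling of the original face $W\cup\{b\}$. We claim that it is the required one.

Given $\tau$, consider the generic simplex over $B$ with vertices $u_\tau$, $t_b$ and $t_W$ in the chosen refilling. Its face $W\cup\{a\}$ lies in $\acl(B^*t_W)$, so it is still $\tau$. Its face $(W\setminus\{w\})\cup\{a,b\}$ lies in $\acl(B^*t_{W\setminus\{w\}}t_b)$, so it is still the original one. The target is met by the choice of the $q_h$.
\end{proof}

We call a refilling as in the lemma \emph{universal}.

\begin{prop}\label{P:attain}
Suppose that $T$ has $n$-amalgamation. Kind \textup{(I)} is attainable on $d$ vertices for $2\le d\le n-1$, and kind \textup{(II)} is attainable on $d$ vertices for $2\le d\le n-2$.
\end{prop}

\begin{proof}
We treat kind (I) by induction on $d$. Multiplying a vertex by a non-zero integer changes no face, so we may assume that the target requires $\sum_it_i$ to realize a principal type $p$ over $B$.

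For $d=2$, Lemma \ref{L:translate} gives a realization $t'_2$ of $\tp(t_2/B)$, generic over $Bt_1$, such that $t_1+t'_2$ realizes $p$. An elementary map from $\acl(Bt_2)$ onto $\acl(Bt'_2)$ fixing $B$ and sending $t_2$ to $t'_2$ gives the refilling.

Let now $d\ge3$. Write the vertices as $u$, $v$ and $t_W$, where $|W|=d-2\ge1$. Choose $e_3$ in $G^0$ generic over the whole simplex, and put $e_1=v-e_3$ and $e_2=u+e_1$. Then
\[ u=e_2-e_1,\qquad v=e_1+e_3,\qquad u+v=e_2+e_3. \]
Consider the generic simplex over $B$ with vertices $e_1$, $e_2$, $e_3$ and $t_W$, indexed by $W\sqcup\{1,2,3\}$. We keep the face $W$ and all faces not containing $W$, and redefine the other proper faces in four steps.
\begin{enumerate}[(1)]
\item By induction, Lemma \ref{L:universal} applies to the face $W\cup\{2,3\}$, with $a=2$ and $b=3$, and with the target that $e_2+e_3+\sum_{w\in W}t_w$ realizes $p$. Replace the face $W\cup\{3\}$ by a universal refilling.
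\item Regard the original face $W\cup\{1,3\}$ as the generic simplex with vertices $v$, $e_3$ and $t_W$. Replace its face on $e_3,t_W$ by the one from step (1), keep its other proper faces, and complete by $d$-amalgamation. In particular, $\acl(Bvt_W)$ is kept, as are the sets
\[ \acl(Bve_3t_s)=\acl(Be_1e_3t_s)\qquad\text{for } s\subsetneq W. \]
Returning to the vertices $e_1=v-e_3$, $e_3$ and $t_W$, we obtain a new face $W\cup\{1,3\}$, and inside it a refilling of $W\cup\{1\}$.
\item Regard the original face $W\cup\{1,2\}$ as the generic simplex with vertices $u$, $e_1$ and $t_W$. Proceed as in step (2), using the new face $W\cup\{1\}$ and keeping $\acl(But_W)$. We obtain a new face $W\cup\{1,2\}$, and inside it a refilling of $W\cup\{2\}$.
\item By universality, there is a new face $W\cup\{2,3\}$ which extends the faces already chosen and meets the target of step (1).
\end{enumerate}
These faces form an independent system on the proper subsets of $W\sqcup\{1,2,3\}$. Since $d+1\le n$, it extends to a simplex. Inside it, consider the generic simplex with vertices $u=e_2-e_1$, $v=e_1+e_3$ and $t_W$. Its faces on $u,t_W$ and on $v,t_W$ were kept in steps (3) and (2). Its face omitting $t_w$ lies in the kept face $(W\setminus\{w\})\cup\{1,2,3\}$. It is thus a refilling of the given simplex, and $u+v+\sum_wt_w$ realizes $p$ by step (4).

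For kind (II), we meet the requirements one at a time. Fix $h$ and let $B_h$ be the algebraic closure of $B_0$ and the $c_{h'}$ with $h'\ne h$. Consider the generic simplex over $B_h$ with the $d+1\le n-1$ vertices $c_h$ and $t_V$. Its faces containing the vertex $c_h$ are precisely the faces of the given simplex. By kind (I), it has a refilling in which $z_h$ realizes a non-forking extension of $p_h$ to $B_h$.

This keeps every proper face of the given simplex. It also keeps $\acl(B_ht_V)$, which contains $B_0$ and every $z_{h'}$ with $h'\ne h$. Hence the requirements already met are preserved, and finitely many such steps meet the target.
\end{proof}

\begin{theorem}\label{T:n}
If $T$ has $n$-amalgamation, with $n\ge3$, then every $n$-split family is generically solvable in $G$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:three}, we may assume that $n\ge4$. Index the classes by $V=\Z/n\Z$ and fix principal types $p_i$ over a model $M$. Choose $y$ in $(G^0)^r$ generic over $M$, and a generic simplex over $B=\acl(My)$ with vertices $(t_j)_{j\in V}$.

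For $i$ in $I_j$, the expression
\[ z_i=\psi_i(y)+\sum_{l\ne j}\psi_i(f_l)t_l \]
belongs to the face $V\setminus\{j\}$. Complete the forms in $I_j$ to $r$ independent integer forms, and let $B_0$ be the algebraic closure of $M$ and the values of the added forms at $y$. After extending the $p_i$ to $B_0$ without forking, the $z_i$ with $i$ in $I_j$ form a target of kind (II) for this face.

Put $R_j=V\setminus\{j,j+1\}$. Among the $n$ faces $R_l$, the face $V\setminus\{j\}$ contains exactly $R_j$ and $R_{j-1}$. By Proposition \ref{P:attain}, Lemma \ref{L:universal} applies to it with $d=n-2$, $a=j-1$ and $b=j+1$. We obtain a refilling of $R_{j-1}$ which is universal with respect to all refillings of $R_j$.

Make these $n$ refillings simultaneously, keeping all other faces with at most $n-2$ vertices. By universality, each face $V\setminus\{j\}$ can now be filled so as to meet its target. Complete the resulting system by $n$-amalgamation and embed it in $\UU$ over $B$. The tuple $x=y+\sum_jf_jt_j$ is generic over $M$, and $\psi_i(x)=z_i$ realizes $p_i$ for every $i$.
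\end{proof}

Together with Lemma \ref{L:reduction}, this gives the following.

\begin{cor}\label{C:higher}
Theorem C holds. \qed
\end{cor}

\section{Some expansions of the rationals omitting a linear system}

Fix $n\ge3$ and a nondegenerate $k\times m$ matrix $A$ with $m<n(k+1)/(n-1)$. Put $r=m-k\ge2$, so that
\[ m>n(r-1). \]
A \emph{solution} in a $\Q$-vector space is an $m$-tuple $z$ with $Az=0$. By nondegeneracy, any $r$ entries of a solution determine the others through fixed rational linear combinations.

Let $\mathcal K$ be the class of pairs $(E,X)$, where $E$ is a $\Q$-vector space and $X\subset E\setminus\{0\}$ contains no non-constant solution. We construct a generic member of this class, in the manner of the generic predicates of Chatzidakis and Pillay \cite{CP98} and of Hrushovski's simple hypergraphs omitting a clique \cite{H02}. The threshold enters through the following observation.

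\begin{lemma}\label{L:cover}
A solution whose entries lie in the union of at most $n$ subspaces has all its entries in one of them.
\end{lemma}

\begin{proof}
Since $m>n(r-1)$, one of the subspaces contains $r$ of the entries, and these span the rest.
\end{proof}

\begin{lemma}\label{L:theta}
Given non-zero rationals $\alpha_1,\dots,\alpha_s$ and a subset $J$ of $\{1,\dots,s\}$, there is a quantifier-free formula $\theta(y_1,\dots,y_s)$ with the following property. For $(E,X)$ in $\mathcal K$ and $c$ in $E^s$, the pair
\[ \big(E\oplus\Q v,\ X\cup\{\alpha_iv+c_i\mid i\in J\}\big) \]
belongs to $\mathcal K$ if and only if $\theta(c)$ holds.
\end{lemma}

\begin{proof}
A solution not contained in $E$ has at most $r-1$ entries in $E$. Since $m-r+1\ge r$, at least $r$ of its entries are among the new points. There are finitely many ways of assigning new points to $r$ positions, and each assignment expresses all entries as $\gamma v+L(c)$, with $\gamma$ rational and $L$ a rational linear form.

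Such an entry belongs to the enlarged predicate exactly when either $\gamma=0$ and $L(c)$ lies in $X$, or $\gamma=\alpha_i$ and $L(c)=c_i$ for some $i$ in $J$. These conditions are quantifier-free in $c$, and so is the condition that the solution be non-constant.
\end{proof}

Let $T_A$ be the theory, in the language of $\Q$-vector spaces with a predicate, which axiomatizes $\mathcal K$ and has the following axiom for all data as in Lemma \ref{L:theta} with $s\ge1$:
\begin{quote}
If the pairs $(\alpha_i,c_i)$ are distinct and $\theta(c)$ holds, then there are infinitely many $v$ such that $\alpha_iv+c_i$ belongs to $X$ exactly for $i$ in $J$.
\end{quote}

\begin{theorem}\label{T:sharp}
The theory $T_A$ has a model with underlying vector space $\Q$. It is complete, eliminates quantifiers, is supersimple of rank $1$ and has $n$-amalgamation. In every model, the predicate is infinite.
\end{theorem}

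\begin{proof}
We first construct the model. List all instances of the axioms with rational parameters $c$, each infinitely often. We build increasing disjoint finite sets $X^+$ and $X^-$ with $(\Q,X^+)$ in $\mathcal K$, starting from $X^+=\emptyset$ and $X^-=\{0\}$. At a given stage, put into $X^-$ every undecided element whose membership in the predicate is tested by $\theta(c)$. This fixes the truth value of $\theta(c)$ for the rest of the construction.

Suppose that the hypothesis of the instance holds. For all but finitely many $v$ in $\Q$, the elements $\alpha_iv+c_i$ are distinct and undecided. Consider the finitely many $m$-tuples whose entries are elements of $X^+$ or terms $\alpha_iv+c_i$ with $i$ in $J$. Each is a solution either for at most one value of $v$ or identically in $v$. In the latter case it is constant, because $\theta(c)$ holds. We can therefore choose $v$ so that adding the terms indexed by $J$ to $X^+$, and the others to $X^-$, keeps $(\Q,X^+)$ in $\mathcal K$. The union $X$ of the sets $X^+$ gives a model $(\Q,X)$ of $T_A$.

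Next, let $(E,X)$ be a small substructure of a sufficiently saturated model of $T_A$, and let $(E\oplus\Q v,X')$ be an extension of it in $\mathcal K$. Removing points from the predicate preserves membership in $\mathcal K$. By Lemma \ref{L:theta}, the hypothesis of the relevant axiom thus holds for each finite part of the quantifier-free type of $v$ over $E$. Hence this type has infinitely many realizations. The usual back-and-forth argument gives quantifier elimination, and completeness follows since all models share the substructure $(\{0\},\emptyset)$. The same argument shows that algebraic closure is linear span, and that every small extension of $(E,X)$ in $\mathcal K$ embeds in the model over $E$.

Consider now an independent system $(E_s)$ on the proper subsets of a set $V$, with $2\le|V|\le n$. Let $E$ be the direct sum of the vector spaces $E_{\{i\}}$ amalgamated over $E_\emptyset$. Each $E_s$ embeds canonically in $E$, and $E_s\cap E_{s'}=E_{s\cap s'}$. The union $X$ of the given predicates therefore induces the given predicate on every $E_s$. By Lemma \ref{L:cover}, any solution in $X$ lies in one of the faces $E_{V\setminus\{i\}}$, and so is constant. Thus $(E,X)$ belongs to $\mathcal K$. By the previous paragraph it gives a simplex extending the system, which proves $n$-amalgamation.

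Declare $B$ and $C$ independent over $D$ if the spans of $B\cup D$ and $C\cup D$ meet in the span of $D$. Invariance, symmetry, transitivity, and finite and local character hold by linear algebra. Extension and the independence theorem are the cases $|V|=2$ and $|V|=3$ of the construction just given, which used only linear independence. By \cite[Theorem 4.2]{KP97}, the theory is simple and this relation is non-forking independence. In particular, the independent systems of the previous paragraph are indeed the linearly independent ones. A type in one variable can fork only by becoming algebraic, so $T_A$ is supersimple of rank $1$.

Finally, for every $(E,X)$ in $\mathcal K$, the pair $(E\oplus\Q v,X\cup\{v\})$ belongs to $\mathcal K$. Indeed, a solution not contained in $E$ has $r$ entries equal to $v$, so all its entries lie on the line $\Q v$. The only point of the predicate on that line is $v$, and the solution is constant. The corresponding axiom says that the predicate is infinite.
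\end{proof}

This proves Theorem D. Since the group is divisible, there are no congruence obstructions, so the conclusion of Theorem A fails for $b=0$ and any generic types containing the predicate.

\end{document}
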